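\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Necessary and sufficient conditions for ergodicity and convergence rates of
generalized Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when, and how fast, a generalized Ornstein--Uhlenbeck process converges in
total variation. Ergodicity is equivalent to convergence in law together with
nonsingularity of the transition probabilities. For an ergodic process and any
subexponential rate function, an integral test on the L\'evy measure is necessary and
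sufficient for convergence at that rate. Exponential ergodicity is equivalent to the
existence of a power moment. When the logarithms of the jumps have a regularly varying
tail, we find the exact asymptotics of the distance to equilibrium.
\end{abstract}

\section{Introduction}

Throughout, $(U_t,L_t)_{t\ge0}$ is a L\'evy process in $\R^2$ with Gaussian covariance
matrix $\Sigma$, L\'evy measure $\nu$, and location parameter $(\gamma_U,\gamma_L)$
relative to the truncation $I(|z|\le1)$, $z=(z_1,z_2)$. The Gaussian variance of $U$ is
$\sigma_U^2$, and the marginal L\'evy measures are $\nu_U,\nu_L$. Our subject is the
Markov process which solves
\begin{equation}\label{eq:sde}
\d V_t=V_{t-}\,\d U_t+\d L_t,\quad t\ge0 .
\end{equation}
If $U$ can jump by $-1$, then $V$ forgets its past at an exponential time and is
exponentially ergodic \cite[Theorem 5]{K}. We therefore \emph{assume
$\nu_U(\{-1\})=0$ in the whole paper}. Then
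\[
V_t=A_tV_0+B_t,
\]
where the stochastic exponential $A=\mathcal E(U)$ never vanishes and $B$ is the solution
started from $0$. Moreover, $\xi_t=-\log|A_t|$ is a L\'evy process. When all jumps of $U$
exceed $-1$, $V$ is a generalized Ornstein--Uhlenbeck (GOU) process, and $U_t=-\mu t$
gives the L\'evy-driven OU process.

\medskip

Convergence in law is fully understood. The criterion of Goldie and Maller \cite{GM} for
perpetuities has continuous time versions due to Erickson and Maller \cite{EM}, Lindner
and Maller \cite{LM}, and Behme, Lindner, and Maller \cite{BLM}. For total variation,
sufficient conditions are known. Exponential convergence was studied by Masuda \cite{M},
Kulik \cite{Ku} and Wang \cite{W} for OU processes, and by Fasen \cite{F} and Lee
\cite{L} for GOU processes. Subexponential bounds for compound Poisson driven OU processes
are in Fort and Roberts \cite{FR} and Douc, Fort, and Guillin \cite{DFG}.

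The closest work is that of Kevei \cite{K}, who used Foster--Lyapunov functions to prove
ergodicity and polynomial, stretched exponential and exponential upper bounds for
(\ref{eq:sde}). All four of these theorems assume that compact sets are petite for a
skeleton chain, and the first three also assume that $\xi_1$ and the logarithms of the
large jumps are integrable. In discrete time, Alsmeyer \cite{A} characterized positive
Harris recurrence of iterated Lipschitz maps on an absorbing set, under logarithmic
moment conditions. He obtained upper bounds in total variation when this set is the whole
space and the stationary law has support with nonempty interior. A general method for
subexponential lower bounds, based on Lyapunov functions, is due to Bre\v sar and
Mijatovi\'c \cite{BM}.

Here we replace each of the four sufficient conditions of \cite{K} by a necessary and
sufficient one. The two subexponential scales of \cite{K} become special cases of a single
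test, valid for every subexponential rate function.

\smallskip

Section \ref{sect:main} states the results. Theorem \ref{thm:erg} characterizes
ergodicity, Theorem \ref{thm:rate} is the general test, and Theorem \ref{thm:expl} makes
the test explicit. Theorem \ref{thm:asy} gives exact asymptotics, and Theorem
\ref{thm:exp} treats exponential ergodicity. Section \ref{sect:method} describes the
method, which compares return times of $V$ with first passage times of $\xi$, and gives
criteria for nonsingularity. All proofs are in Section \ref{sect:proofs}.

\section{Main results and discussion}\label{sect:main}

\subsection{Results}

Let $P_t(x,\cdot)=\p_x\{V_t\in\cdot\}$. For a signed measure $\lambda$ put
$\|\lambda\|_g=\sup\{\int h\,\d\lambda:|h|\le g\}$, and write $\|\lambda\|$ when
$g\equiv1$. The process is \emph{ergodic} if there is a probability measure $\pi$ such that
\[
d_x(t):=\|P_t(x,\cdot)-\pi\|\to0\quad\text{for every }x\in\R .
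\]
In that case $\pi$ is invariant and $d_x$ is nonincreasing. A set $C$ is \emph{petite} for
the skeleton $(V_{nh})_{n\ge0}$ if $\sum_nc_nP_{nh}(x,\cdot)\ge\lambda$ for all $x\in C$,
with a probability sequence $(c_n)$ and a measure $\lambda\ne0$. The letter $K$ denotes
finite positive constants, which may change from line to line.

For $y\ge0$ define
\[
m(y)=1+\int_0^y\nu_U\big(\{z:|1+z|<e^{-1-s}\}\big)\d s,\qquad J(y)=\frac y{m(y)} .
\]
Since $m$ is concave, $J$ is nondecreasing and subadditive. The function $m$ is bounded
exactly when $\log|1+z|$ is $\nu_U$-integrable near $-1$, and then $J(y)\asymp y$. We use
two conditions.
\begin{itemize}
\item[(C)] $\xi_t\to\infty$ a.s., and $\int_{|z|>1}J(\log|z|)\,\nu(\d z)<\infty$.
\item[(S)] For every $x\in\R$ there is a $t>0$ such that $P_t(x,\cdot)$ is not singular
with respect to Lebesgue measure.
\end{itemize}
Under (C) we put $\mu=\infty$ if $m$ is unbounded, and otherwise
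\[
\mu=\E\xi_1=-\gamma_U+\frac{\sigma_U^2}2
-\int_{\R^2}\big[\log|1+z_1|-z_1I(|z|\le1)\big]\nu(\d z)\in(0,\infty).
\]

\begin{theorem}\label{thm:erg}
The following are equivalent:
\begin{itemize}
\item[(i)] $V$ is ergodic;
\item[(ii)] {\rm(C)} and {\rm(S)} hold;
\item[(iii)] {\rm(C)} holds, and all compact sets are petite for some skeleton chain.
\end{itemize}
In this case $\pi$ is absolutely continuous and its support contains an interval.
\end{theorem}

Theorem 1 of \cite{K} is the implication (iii)$\Rightarrow$(i) for bounded $m$. When $m$
is unbounded, an ergodic process may have no logarithmic moment at all. Condition (S)
requires no uniformity in $x$. Proposition \ref{prop:S} below verifies it in all the usual
models.

\smallskip

A \emph{rate function} is a function $\rho=e^\phi$, where $\phi$ is continuous, concave
and nondecreasing on $[0,\infty)$ and $\phi(0)=0$. It is \emph{subexponential} if
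$\phi(t)/t\to0$, and \emph{doubling} if $\rho(2t)\le K\rho(t)$. Put
\[
T(y)=\min\{n\in\{0,1,\dots\}:\xi_n\ge y\},\qquad
\Gamma_\rho(y)=\E\sum_{n<T(y)}\rho(n),
\]
so that $\Gamma_\rho$ depends only on $U$ and vanishes on $[-\infty,0]$. Our main result is
the following test.

\begin{theorem}\label{thm:rate}
Let $V$ be ergodic and let $\rho$ be a subexponential rate function. The following are
equivalent:
\begin{itemize}
\item[(i)] $\int_0^\infty d_x(t)\,\d\rho(t)<\infty$ for some $x\in\R$;
\item[(ii)] $\int_0^\infty d_x(t)\,\d\rho(t)<\infty$ for every $x\in\R$;
\item[(iii)] $\int_\R\int_0^\infty d_x(t)\,\d\rho(t)\,\pi(\d x)<\infty$;
\item[(iv)] $\int_{|z|>1}\Gamma_\rho(\log|z|)\,\nu(\d z)<\infty$.
\end{itemize}
In this case $\rho(t)d_x(t)\to0$, and $\rho(t)d_x(t)\le K(1+\Gamma_\rho(\log|x|))$ for all
$x$ and $t$.
\end{theorem}

Statement (iii) concerns the $\beta$-mixing coefficient $\frac12\int d_x(t)\pi(\d x)$ of
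the stationary process. The theorem shows that the amount of smoothing in the noise has no
influence on subexponential rates. To make (iv) explicit, write
$\Phi(t)=\int_0^t\rho(s)\,\d s$.

\begin{theorem}\label{thm:expl}
Let $V$ be ergodic, let $\rho$ be a subexponential rate function, and let $x\in\R$.
\begin{itemize}
\item[(a)] If $\rho$ is doubling, then the statements of Theorem \ref{thm:rate} are
equivalent to $\int_{|z|>1}\Phi(J(\log|z|))\,\nu(\d z)<\infty$. In particular, for
$\alpha>1$,
\[
\int_1^\infty t^{\alpha-2}d_x(t)\,\d t<\infty
\iff\int_{|z|>1}J(\log|z|)^\alpha\,\nu(\d z)<\infty,
\]
and then $d_x(t)=o(t^{1-\alpha})$.
\item[(b)] Let $\mu<\infty$. The condition $\int_{|z|>1}\Phi(\log|z|)\,\nu(\d z)<\infty$ is
necessary for $\int_0^\infty d_x(t)\,\d\rho(\mu t)<\infty$. It is sufficient for
$\int_0^\infty d_x(t)\,\d\rho(ct)<\infty$ for every $c\in(0,\mu)$.
\end{itemize}
\end{theorem}

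Theorem 2 of \cite{K} gives the bound $O(t^{1-\alpha})$ in (a), for bounded $m$. With
regular tails the distance itself can be computed. Let
$\bar\nu(y)=\nu(\{|z|>e^y\})$.

\begin{theorem}\label{thm:asy}
Let $V$ be ergodic with $\mu<\infty$, and let $\bar\nu$ be regularly varying with index
$-\alpha$, $\alpha\ge1$. Then for every $x\in\R$
\[
d_x(t)\sim\frac2\mu\int_{\mu t}^\infty\bar\nu(y)\,\d y,\quad t\to\infty .
\]
\end{theorem}

Finally, we turn to exponential rates.

\begin{theorem}\label{thm:exp}
Let $V$ be ergodic.
\begin{itemize}
\item[(a)] We have $d_x(t)=O(e^{-ct})$ for some $x$ and some $c>0$ if and only if
$\int_{|z|>1}|z|^\beta\nu(\d z)<\infty$ for some $\beta>0$. In this case the conditions of
{\rm(b)} hold for all small $\beta>0$.
\item[(b)] Let $\beta>0$ and $g(x)=1+|x|^\beta$. There are $K,c>0$ such that
\[
\|P_t(x,\cdot)-\pi\|_g\le Kg(x)e^{-ct},\quad x\in\R,\ t\ge0,
\]
if and only if $\int_{|z|>1}|z|^\beta\nu(\d z)<\infty$ and $\E|A_1|^\beta<1$.
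\end{itemize}
\end{theorem}

For $\beta\le1$, sufficiency in (b) is Theorem 4 of \cite{K}, and our proof of sufficiency
is the standard one. The new part is necessity. We do not determine the best exponent $c$.

\subsection{Special cases}

Applying Theorem \ref{thm:expl}(b) to $\rho(t)=e^{\gamma t^\alpha}$, and letting
$c\uparrow\mu$, gives the exact constant on the stretched exponential scale.

\begin{corollary}\label{cor:weibull}
Let $V$ be ergodic, $\mu<\infty$, $\alpha\in(0,1)$, and
\[
\gamma^*=\sup\Big\{\gamma\ge0:\int_{|z|>1}e^{\gamma(\log|z|)^\alpha}\nu(\d z)<\infty\Big\}.
\]
Then $\limsup_{t\to\infty}t^{-\alpha}\log d_x(t)=-\gamma^*\mu^\alpha$ for every $x\in\R$.
\end{corollary}

The rate $e^{-(t/\alpha)^\alpha}t^{1-\alpha}$ printed in \cite[Theorem 3]{K} involves
neither $\gamma$ nor $\mu$. The corollary shows that in general it can hold only after a
rescaling of time.

For OU processes (S) is automatic by Proposition \ref{prop:S}, and
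$T(y)=\lceil y/\mu\rceil$ for $y>0$. Hence no side condition remains.

\begin{corollary}
Let $U_t=-\mu t$, $\mu>0$, and let $L$ be nondeterministic. Then $V$ is ergodic if and only
if $\int_{|z|>1}\log|z|\,\nu_L(\d z)<\infty$. In that case, for every subexponential rate
function $\rho$ and every $x$,
\[
\int_0^\infty d_x(t)\,\d\rho(t)<\infty\iff
\int_{|z|>1}\Phi(\mu^{-1}\log|z|)\,\nu_L(\d z)<\infty,
\]
and $V$ is exponentially ergodic if and only if $\int_{|z|>1}|z|^\beta\nu_L(\d z)<\infty$
for some $\beta>0$.
\end{corollary}

In the last statement, sufficiency for jump noise is due to Kulik \cite{Ku}, and
necessity for compound Poisson subordinators to Fort and Roberts \cite{FR}.

\smallskip

No regularity of the limit law can replace (S). Let $(U,L)$ be compound Poisson with
$\nu=\delta_{(-1/2,0)}+\delta_{(-1/2,1/2)}$. Then $V$ jumps from $x$ to $x/2$ or to
$(x+1)/2$, and converges weakly to the uniform law on $[0,1]$. But every $P_t(x,\cdot)$ is
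discrete, so $d_x\equiv2$. In particular, the petiteness criterion in
\cite[Proposition 6]{K} needs an additional hypothesis.

\section{The first passage method}\label{sect:method}

Let $\Psi_{s,t}$ be the affine flow of (\ref{eq:sde}), so that $V_t=\Psi_{s,t}(V_s)$. At
integer times
\[
V_n=a_nV_{n-1}+b_n,
\]
where $(a_n,b_n)$ are i.i.d.\ copies of $(a,b)=(A_1,B_1)$. Put
$\chi_n=\log\max\{1,|a_n|+|b_n|\}$ and $\chi=\chi_1$, and note that $\xi_1^-\le\chi$. The
chain $\overline V_n=|a_n|\overline V_{n-1}+|b_n|$ is monotone in its initial value, and it
dominates $|V_n|$ if it does so at time $0$. We write
\[
\delta_n(x,y)=\tfrac12\|P_n(x,\cdot)-P_n(y,\cdot)\| .
\]

\subsection{Hitting times and coupling}

For a rate function $\rho$ let $\hat\rho(n)=\sum_{j<n}\rho(j)$ and
$\Delta\rho(n)=\rho(n+1)-\rho(n)$. Concavity of $\phi$ gives
\begin{equation}\label{eq:subm}
\begin{gathered}
\rho(s+t)\le\rho(s)\rho(t),\qquad
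\Delta\rho(k+j)\le\rho(k)\Delta\rho(j),\\
\hat\rho(k+j)\le\hat\rho(k)+\rho(k)\hat\rho(j).
\end{gathered}
\end{equation}
In particular $\int_0^\infty d_x\,\d\rho$ and $\sum_n\Delta\rho(n)d_x(n)$ converge
together, and the sum is the larger. Call $\rho$ a \emph{$\theta$-rate} if
$\rho(1)\le1+\theta$. Then $\rho(n)\le1+\theta\hat\rho(n)$. For any $\rho$, the function
\[
\rho_\theta(t)=\min\{\rho(t),(1+\theta)^t\}
\]
is a $\theta$-rate. If $\rho$ is subexponential, then $\rho_\theta(t)=\rho(t)$ for large
$t$. Finally, for $R\ge1$ put
\[
\Gamma_\rho^*(u)=\sup_{s\ge0}e^{-s}\Gamma_\rho(u+s),\qquad
Q_R(\rho)=\E\,\Gamma_\rho^*(\chi-R).
\]
The first proposition compares hitting times with passage times of $\xi$. It loses nothing
in the time scale, which is why Theorem \ref{thm:rate} is an equivalence.

\begin{proposition}\label{prop:hit}
Assume {\rm(C)}, and let $\rho$ be a $1$-rate with $Q_R(\rho)\le1/16$. Let $Y_n$ be either
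$|V_n|$ or $\overline V_n$, with $Y_0=y$, and let $\tau=\min\{n\ge0:Y_n\le e^R\}$. Then
\[
\E\hat\rho(\tau)\le2\,\Gamma_\rho(\log y-R+1).
\]
If $\rho$ is bounded, then also $\E\hat\rho(\tau)\ge\frac23\,\Gamma_\rho(\log y-R-1)$.
\end{proposition}

Let $\bar\tau(y)$ denote this hitting time for $\overline V$.

\begin{proposition}\label{prop:couple}
Assume {\rm(C)}, {\rm(S)} and $Q_R(1)\le1/16$. There is a nonnegative integer valued random
variable $\Theta$, independent of $(U,L)$, such that
\begin{equation}\label{eq:couple}
\delta_n(x,y)\le\p\{\bar\tau(|x|\vee|y|)+\Theta>n\},\quad x,y\in\R,\ n\ge0 .
\end{equation}
Moreover, there are $K_R<\infty$ and $\theta_R\in(0,1]$ such that every $\theta_R$-rate
$\rho$ with $Q_R(\rho)\le1/16$ satisfies
\[
\E\hat\rho(\Theta)\le K_R,\qquad\int_\R\E\rho(\bar\tau(|y|))\,\pi(\d y)\le K_R .
\]
\end{proposition}

The link between convergence rates and moments of return times is classical; see Nummelin
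and Tuominen \cite{NT}. For a general Markov chain, fast convergence from a single point
need not imply such moments. Here it does, because the constants above are uniform in
$\rho$.

\begin{proposition}\label{prop:conv}
Assume {\rm(C)} and {\rm(S)}, and let $\rho$ be any rate function. If
$\int_0^\infty d_x\,\d\rho<\infty$ for some $x$, then
$\E\,\Gamma_{\rho_\theta}(\chi+1)<\infty$ for some $\theta>0$.
\end{proposition}

\subsection{Petite sets}

The next statement makes (S) uniform on compact sets. The main point is that the support
of $\pi$ has nonempty interior, which is a hypothesis in \cite{A}.

\begin{proposition}\label{prop:petite}
Assume {\rm(C)} and {\rm(S)}. Then $V$ is ergodic, $\pi$ is absolutely continuous, and
$\supp\pi$ contains an interval. There is a $p\in(0,1)$ such that for every compact set $C$
there is an $N\ge1$ with $\delta_N\le p$ on $C\times C$.
\end{proposition}

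If $L=kU$ for a constant $k$, then $-k$ is a fixed point and (S) fails. Apart from this,
(S) holds very widely.

\begin{proposition}\label{prop:S}
Assume that $U\not\equiv0$ and that $L$ is not a constant multiple of $U$. Each of the
following implies {\rm(S)}, and so makes ergodicity equivalent to {\rm(C)}:
\begin{itemize}
\item[(a)] $\Sigma\ne0$;
\item[(b)] $(U,L)$ has finite variation and nonzero drift;
\item[(c)] $U$ has finite variation and nonzero drift, and $\nu(\{0\}\times\R)>0$;
\item[(d)] for all $y\in\R$, with at most one exception, the image of $\nu$ under
$z\mapsto yz_1+z_2$ is not singular.
\end{itemize}
\end{proposition}

The proof uses the stratification method. Moving a jump in time, as in (b) and (c),
follows Nourdin and Simon \cite{NS} and Kulik \cite{Ku}. For the remaining pure jump
processes, whose L\'evy measures are singular, we do not express (S) through the
characteristic triplet. For example, if $-2U$ is a Poisson process independent of $L$,
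then (S) is a question about the singularity of infinitely divisible laws.

\section{Proofs}\label{sect:proofs}

We begin with estimates on $\chi$ and $\Gamma_\rho$, then prove the propositions, and
finally deduce the theorems. Subsection \ref{subsect:petite} does not use Subsection
\ref{subsect:hit}.

\subsection{Preliminaries}

For $\Psi(x)=ux+v$ put $\|\Psi\|=\max\{1,|u|+|v|\}$. This is submultiplicative under
composition, and $\chi=\log\|\Psi_{0,1}\|$. A jump $z$ acts as $\Psi_z(x)=(1+z_1)x+z_2$,
and $|z|-1\le\|\Psi_z\|\le3|z|$ for $|z|>1$.

\begin{lemma}\label{lem:transfer}
\begin{itemize}
\item[(a)] Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing with
$\psi(s+t)\le K\psi(s)\psi(t)$. Then $\E\psi(\chi)<\infty$ if and only if
$\int_{|z|>1}\psi(\log|z|)\nu(\d z)<\infty$, and in that case
$\sup_{t\le1}\E\psi(\log\|\Psi_{0,t}\|)<\infty$.
\item[(b)] If $\bar\nu$ is regularly varying, then $\p\{\chi>y\}\sim\bar\nu(y)$.
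\item[(c)] If $\p\{\xi_1>0\}>0$, then $\E(\xi_1^+\wedge y)\asymp m(y)$ for $y\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\le1$, and let $z^{(1)},\dots,z^{(N)}$ be the jumps of modulus greater than $1$ in
$(0,t]$. Given their times and sizes, the $N+1$ pieces of the flow between them are
independent. They solve a linear equation with bounded jumps, so their norms have
uniformly bounded moments of each order. Since $\psi$ grows at most exponentially,
finiteness of the integral in (a) gives $\E\psi(\log\|\Psi_{0,t}\|)\le\E K^{N+1}\le K$.
Similarly $\chi\le\sum_i\log|z^{(i)}|+\Lambda$ with $\E e^\Lambda<\infty$. The sum is
compound Poisson, so in (b) we get
$\p\{\chi>y\}\le(1+o(1))\bar\nu((1-\varepsilon)y)$ for each $\varepsilon\in(0,1)$.

For the converse bounds, $\Xi=\sup_{s\le1}\|\Psi_{0,s}^{-1}\|\,\|\Psi_{s,1}^{-1}\|$ is
a.s.\ finite. Let $N'$ count the jumps of modulus greater than $e^{y+k}$ in $(0,1]$. By the
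Mecke formula,
\begin{align*}
\p\{\chi>y,\,N'=1\}&=\int_0^1\!\!\int_{|z|>e^{y+k}}
\p\{N'=0,\ \|\Psi_{s,1}\Psi_z\Psi_{0,s}\|>e^y\}\,\nu(\d z)\,\d s\\
&\ge\bar\nu(y+k)\,\p\{N'=0,\ \Xi<e^k-1\}.
\end{align*}
The last probability tends to $1$ as $k\to\infty$, uniformly in $y\ge0$. This completes
(a) and (b).

The L\'evy measure $\nu_\xi$ of $\xi$ is the image of $\nu_U$ under $z\mapsto-\log|1+z|$.
Separating the jumps of modulus greater than $1$ gives
$\E(\xi_1^+\wedge y)\le K+\int_{s>1}(s\wedge y)\nu_\xi(\d s)\le Km(y)$. The event that there
is exactly one such jump gives $\p\{\xi_1>s\}\ge K^{-1}\nu_\xi((s+K,\infty))$ for $s\ge0$.
Integration proves (c).
\end{proof}

By Lemma \ref{lem:transfer}(c), the theorem of Goldie and Maller \cite[Theorem 2.1]{GM}
reads as follows. If
\begin{equation}\label{eq:GM}
\xi_n\to\infty\ \text{a.s.}\quad\text{and}\quad\E J(\log^+|b|)<\infty,
\end{equation}
then $\sum_{k\ge1}A_{k-1}b_k$ converges absolutely a.s. If (\ref{eq:GM}) fails and
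$\p\{ax+b=x\}<1$ for all $x$, then $|B_n|\to\infty$ in probability.

By Erickson's test \cite{E}, $\xi_n\to\infty$ implies $\E J(\xi_1^-)<\infty$. Also,
$\xi_n\to\infty$ if and only if $\xi_t\to\infty$, and
$\log^+|b|\le\chi\le\xi_1^-+\log^+|b|+\log2$. So Lemma \ref{lem:transfer}(a) shows that
\emph{{\rm(C)} is equivalent to {\rm(\ref{eq:GM})} and implies $\E J(\chi)<\infty$}.

Assume (C) for the rest of this subsection, and let $\pi$ be the law of the series. It is
the weak limit of $P_n(x,\cdot)$ for every $x$, hence the unique invariant law of $P_1$,
and hence invariant for every $P_t$.

For a random walk with nonnegative steps distributed as $X\not\equiv0$, Wald's identity
applied to the steps $X\wedge y$ shows that the mean time to reach $y>0$ lies between
$y/\E(X\wedge y)$ and $2y/\E(X\wedge y)$. Apply this to the steps $\xi_1^+$, and to the
ascending ladder heights of $(\xi_n)$. The first ladder height dominates $\xi_1^+$, and
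the first ladder epoch has finite mean. We obtain
\begin{equation}\label{eq:ET}
\Gamma_1(y)=\E T(y)\asymp J(y),\quad y\ge1 .
\end{equation}

\begin{lemma}\label{lem:Gamma}
Let $\rho$ be a $\theta$-rate and $\Gamma=\Gamma_\rho$.
\begin{itemize}
\item[(a)] If $\Gamma$ is finite at one positive point, then it is finite everywhere, and
$\Gamma(u+v)\le\Gamma(v)+(1+\theta\Gamma(v))\Gamma(u)$ for $u,v\ge0$.
\item[(b)] If $\Gamma(1)<\infty$ and $\theta\Gamma(1)\le1/4$, then
$\Gamma^*(u)\le5\big(\Gamma(u)+\Gamma(1)e^{-u^-/2}\big)$ for all $u\in\R$. Consequently
$\E\Gamma(\chi)<\infty$ implies $Q_R(\rho)\to0$ as $R\to\infty$. In particular
$Q_R(1)\to0$.
\item[(c)] If $\chi$ has an exponential moment, then $\E|a|^\beta<1$ for all small
$\beta>0$, and $\E\Gamma(\chi+1)<\infty$ provided that $\theta$ is small enough.
\end{itemize}
\end{lemma}

\begin{proof}
The time $T(u+v)$ is at most $T(v)$ plus an independent copy of $T(u)$. Now (a) follows
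from (\ref{eq:subm}) and $\E\rho(T(v))\le1+\theta\Gamma(v)$.

In (b) we have $\Gamma(k+1)\le\Gamma(1)+\frac54\Gamma(k)$, so
$\Gamma(s)\le5\Gamma(1)e^{s/2}$ for all real $s$. This gives the bound for $u\le0$. For
$u>0$ and $s\ge0$, part (a) gives $\Gamma(u+s)\le5e^{s/2}(\Gamma(1)+\Gamma(u))$. The
remaining claims follow by dominated convergence and (\ref{eq:ET}).

In (c), the right derivative of $\beta\mapsto\E|a|^\beta$ at $0$ is
$-\E\xi_1\in[-\infty,0)$. Take a small $\beta$ and use
$\p\{T(u)>n\}\le e^{\beta u}(\E|a|^\beta)^n$. If $(1+\theta)\E|a|^\beta<1$, this gives
$\Gamma(u)\le Ke^{\beta u}$.
\end{proof}

The function $\Phi$ is convex and $\Phi(s+t)-\Phi(s)\le\rho(s)\Phi(t)$. Since
$\rho\le\rho(1)(1+\Phi)$, Lemma \ref{lem:transfer}(a) applies to $1+\Phi$ and to
$1+\Phi\circ J$. For power functions, estimates of the following kind go back to Kesten
and Maller \cite{KM}.

\begin{lemma}\label{lem:expl}
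Let $\rho$ be subexponential, and let $y\ge1$.
\begin{itemize}
\item[(a)] If $\mu<\infty$, then $\Phi(y)\le K\Gamma_{\rho(\mu\,\cdot)}(y)$. If also
$\E\Phi(\chi)<\infty$ and $0<c<\mu$, then $\Gamma_{\rho(c\,\cdot)}(y)\le K\Phi(y)$.
\item[(b)] If $\rho$ is doubling, then $\Phi(J(y))\le K\Gamma_\rho(y)$. If also
$\E\Phi(J(\chi))<\infty$, then $\Gamma_\rho(y)\le K\Phi(J(y))$.
\end{itemize}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\rho(1)\Gamma_\rho(y)\ge\E\Phi(T(y))\ge\Phi(\E T(y))$. Wald's
identity gives $\E T(y)\ge y/\mu$. Together with (\ref{eq:ET}), this proves the lower bounds
on $\Gamma$.

For the upper bounds, let $u\ge0$ be nondecreasing and put $D_y=u(y-\xi_1)-u(y)$. Suppose
that for some $c,\varepsilon,R>0$
\begin{equation}\label{eq:drift}
\E\Phi(s+c+D_y)\le\Phi(s)-\varepsilon\rho(s),\quad y>R,\ s\ge u(y).
\end{equation}
Apply this at the points $y-\xi_n$, with $s=u(y-\xi_n)+cn$, and sum over $n<T(y-R)$. The
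result is $\varepsilon\Gamma_{\rho(c\,\cdot)}(y-R)\le\Phi(u(y))$.

In (a) take $u(y)=y^+$. The quotient $(\Phi(s+c+D_y)-\Phi(s))/\rho(s)$ is at most
$\Phi(c+\chi)$, and it tends to $c-\xi_1$ as $s\ge y\to\infty$. Fatou's lemma gives
(\ref{eq:drift}). This proves (a), and also (b) when $\mu<\infty$.

In (b) with $\mu=\infty$, let $u(y)$ be the mean time for the walk with steps $\xi_1^+$ to
reach $y$, with $u(y)=0$ for $y\le0$. Then $u$ is subadditive, $u\le K(1+J)$, and
$\E D_y^-=1$ for $y>0$. Also $D_y^+\le u(\chi)$, and $D_y^+\to0$ as $y\to\infty$ by
Blackwell's renewal theorem for infinite mean. Doubling gives $\Phi(s)\ge\kappa s\rho(s)$
with some $\kappa>0$. Since $D_y^-\le s$, convexity yields
\[
\Phi(s+c+D_y)-\Phi(s)\le\rho(s)\big[\Phi(c+D_y^+)-\kappa D_y^-\big].
\]
The expectation of the bracket tends to $\Phi(c)-\kappa$, which is negative for small $c$.
So (\ref{eq:drift}) holds, and doubling lets us remove $c$.
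\end{proof}

We record two more elementary facts. Suppose that $\delta_N(x,y)\le p$, $p\in(0,1)$.
Removing a common part of mass $1-p$ leaves probability measures $\lambda,\lambda'$ with
\begin{equation}\label{eq:split}
\begin{gathered}
p\lambda\le P_N(x,\cdot),\qquad p\lambda'\le P_N(y,\cdot),\\
\delta_{N+n}(x,y)\le p\iint\delta_n\,\d\lambda\,\d\lambda',\quad n\ge0 .
\end{gathered}
\end{equation}
Next, suppose that $\pi$ has no atoms. By compactness of $\{|u|+|v|=1\}$, for each
$\varepsilon>0$ there is a $k\ge1$ such that
\begin{equation}\label{eq:anti}
\pi\{y:|uy+v|<e^{1-k}(|u|+|v|)\}\le\varepsilon,\quad u,v\in\R .
\end{equation}

\subsection{Hitting times and coupling}\label{subsect:hit}

\begin{proof}[Proof of Proposition \ref{prop:hit}]
Write $\Gamma=\Gamma_\rho$, which is finite because $Q_R(\rho)$ is. Let
\[
G_n(u)=\E\sum_{j<T(u)}\rho(n+j)\le\rho(n)\Gamma(u).
\]
Then $G_n(u)=\rho(n)+\E G_{n+1}(u-\xi_1)$ for $u>0$, and $G_n(u)=0$ for $u\le0$. For
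$r\in\{R,R+1\}$ define $f_n(0)=0$ and
\[
f_n(y)=\int_y^{ey}G_n(\log s-r)\,\frac{\d s}s,\quad y>0 .
\]
The function $f_n$ is nondecreasing, and $G_n(\log y-r)\le f_n(y)\le G_n(\log y+1-r)$.
Moreover,
\begin{equation}\label{eq:harm}
\E f_{n+1}(|a|y)\ge f_n(y)-\rho(n),\quad\text{with equality if }r=R\text{ and }y>e^R .
\end{equation}

Let $0\le y\le y'\le y+e^\chi$ and $S=\Gamma^*(\chi-R)$. By the definition of $\Gamma^*$,
\[
G_n(\log s-r)\le\rho(n)S\max\{1,se^{-\chi}\}.
\]
If $ey\ge e^\chi$, integration over $[ey,ey']$ gives $f_n(y')-f_n(y)\le e\rho(n)S$.
Otherwise $ey'\le(1+e)e^\chi$, and $f_n(y')\le(1+e)\rho(n)S$. In both cases
$f_n(y')-f_n(y)\le4\rho(n)S$.

Now $\big|Y_{n+1}-|a_{n+1}|Y_n\big|\le e^{\chi_{n+1}}$. Hence, given the past up to time
$n$, replacing $|a_{n+1}|Y_n$ by $Y_{n+1}$ changes the conditional expectation of
$f_{n+1}$ by at most $4\rho(n+1)Q_R(\rho)\le\rho(n)/2$.

Take $r=R$. By (\ref{eq:harm}), the sequence $f_n(Y_n)+\frac12\hat\rho(n)$ stopped at
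$\tau$ is a nonnegative supermartingale. This gives the upper bound, and in particular
$\E\tau<\infty$.

Take $r=R+1$. Now $f_n(Y_n)+\frac32\hat\rho(n)$ stopped at $\tau$ is a submartingale, and
$f_\tau(Y_\tau)=0$. Therefore
\[
\Gamma(\log y-R-1)\le\tfrac32\E\hat\rho(\tau)+\E[f_n(Y_n);\tau>n].
\]
We have $\log^+Y_k\le\log^+Y_{k-1}+\chi_k$, and $\Gamma_1$ is subadditive. So if
$\rho\le M$, then on $\{\tau>n\}$
\[
f_n(Y_n)\le M\Big(\Gamma_1(\log y)+\sum_{k\le\tau}\Gamma_1(\chi_k)\Big).
\]
The right side is integrable by Wald's identity and (\ref{eq:ET}). Hence
$\E[f_n(Y_n);\tau>n]\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:couple}]
Put $C=[-e^R,e^R]$. Let $q(n)$ be the probability that
$\overline V_1,\dots,\overline V_n$ all exceed $e^R$ when $\overline V_0=e^R$. In that case
$\overline V_1\le e^{R+\chi}$. So by Proposition \ref{prop:hit}, every $1$-rate with
$Q_R(\rho)\le1/16$ satisfies
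\begin{equation}\label{eq:q}
\sum_{n\ge0}\rho(n)q(n)\le1+4\E\Gamma_\rho(\chi+1)\le1+4e^{R+1}Q_R(\rho)\le e^{R+1}.
\end{equation}
Decompose according to the last visit of $\overline V$ to $[0,e^R]$ before time $k$. By
monotonicity we obtain
\begin{equation}\label{eq:last}
\int P_k(x,\d y)\,\p\{\bar\tau(|y|)>n\}\le\sum_{j=n+1}^{n+k}q(j),\quad x\in C,\ k\ge1 .
\end{equation}
By Proposition \ref{prop:petite} we may let $k\to\infty$, which replaces $P_k(x,\cdot)$ by
$\pi$. Multiplying by $\Delta\rho(n)$, summing, and using (\ref{eq:q}), we get
$\int\E\rho(\bar\tau(|y|))\pi(\d y)\le e^{R+1}$.

Put $\bar\delta(n)=\sup_{C\times C}\delta_n$ for $n\ge0$, and $\bar\delta(n)=1$ for $n<0$.
This function is nonincreasing. Drive the solutions from $x$ and $y$ by the same noise. At
time $\bar\tau(|x|\vee|y|)$ both lie in $C$, so the strong Markov property gives
\begin{equation}\label{eq:deltabar}
\delta_n(x,y)\le\E\,\bar\delta\big(n-\bar\tau(|x|\vee|y|)\big).
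\end{equation}
Take $p,N$ from Proposition \ref{prop:petite}, and for $x,y\in C$ take $\lambda,\lambda'$
from (\ref{eq:split}). Let $(u,v)$ have law $\lambda\otimes\lambda'$. By (\ref{eq:last}),
$\bar\tau(|u|\vee|v|)$ is stochastically dominated by a variable $\zeta$ with
$\p\{\zeta>n\}=\min\{1,2Nq(n)/p\}$. So (\ref{eq:split}) and (\ref{eq:deltabar}) give, for
all integers $n$,
\[
\bar\delta(n)\le(1-p)I(n<N)+p\,\E\bar\delta(n-N-\zeta).
\]
Let $\Theta=N+\sum_{i=1}^G(N+\zeta_i)$, where the $\zeta_i$ are copies of $\zeta$,
$\p\{G\ge i\}=p^i$, and all these variables are independent. The function
$\p\{\Theta>n\}$ satisfies the last relation with equality. Since $p<1$, it follows that
$\bar\delta(n)\le\p\{\Theta>n\}$. With (\ref{eq:deltabar}) this proves (\ref{eq:couple}).

By (\ref{eq:q}), $\E\hat\rho(N+\zeta)\le K'$ with $K'$ independent of $\rho$. For a
$\theta$-rate this gives $\E\rho(N+\zeta)\le1+\theta K'$. Choose $\theta_R\le1$ with
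$p(1+\theta_RK')<1$. Then (\ref{eq:subm}) yields
\[
\E\hat\rho(\Theta)\le2^N+2^NK'\sum_{i\ge1}p^i(1+\theta_RK')^{i-1}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
If $\sup_ye^{y/4}\p\{\chi>y\}<\infty$, then Lemma \ref{lem:Gamma}(c) applies. Otherwise, by
taking near-maximizers of this function on long intervals, we find arbitrarily large $R'$
with
\begin{equation}\label{eq:record}
\p\{\chi>R'-s\}\le2e^{s/4}\,\p\{\chi>R'\},\quad s\ge0 .
\end{equation}
Fix $k$ such that (\ref{eq:anti}) holds with $\varepsilon=1/4$, and put
$\varepsilon_0=10^{-4}e^{-k}$. Choose $R\ge1$ such that $R'=R+k+1$ satisfies
(\ref{eq:record}), $Q_R(1)\le1/32$, and the set $C=[-e^R,e^R]$ contains $x$ and has
$\pi(C)\ge1-\varepsilon_0$.

We claim that for all small $\theta>0$, every rate function $r=\rho_\theta\wedge M$,
$M\ge1$, satisfies
\begin{equation}\label{eq:boot}
Q_R(r)\le1/16\quad\Longrightarrow\quad Q_R(r)\le1/32 .
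\end{equation}
This suffices. Indeed, doubling $M$ at most doubles $Q_R(r)$, so induction gives
$Q_R(\rho_\theta\wedge2^j)\le1/32$ for all $j\ge0$. Monotone convergence then yields
$\E\Gamma_{\rho_\theta}(\chi+1)\le e^{R+1}/32$.

Assume now that $Q_R(r)\le1/16$ and $\theta\le\min\{\theta_R,e^{-R-1}\}$. Write
$\Gamma=\Gamma_r$.

\emph{Step 1.} For $y\in C$, (\ref{eq:couple}) gives $d_y(n)\le d_x(n)+2\p\{\Theta>n\}$.
Since $\E r(\Theta)\le1+\theta K_R$,
\[
\sum_n\Delta r(n)d_y(n)\le\sum_n\Delta\rho_\theta(n)d_x(n)+2\theta K_R=:\eta(\theta),
\quad y\in C .
\]
Let $\kappa$ be an integer valued variable with $\p\{\kappa>n\}=d_x(n)/2$. The sum on the
right is $2(\E\rho_\theta(\kappa)-1)$, and $\E\rho(\kappa)<\infty$ by assumption. Hence
$\eta(\theta)\to0$ as $\theta\to0$.

\emph{Step 2.} Let $\tau=\min\{n\ge0:V_n\in C\}$. By stationarity,
$\pi(C)=\E_\pi[P_{n-\tau}(V_\tau,C);\tau\le n]$. Consequently
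\[
\pi(C)\,\p_\pi\{\tau>n\}=\E_\pi[P_{n-\tau}(V_\tau,C)-\pi(C);\tau\le n]
\le\E_\pi[d_{V_\tau}(n-\tau);\tau\le n].
\]
Multiply by $\Delta r(n)$ and sum. By (\ref{eq:subm}) and Step 1,
\[
\pi(C)\big(\E_\pi r(\tau)-1\big)\le\eta(\theta)\,\E_\pi r(\tau).
\]
As $r$ is bounded, $\E_\pi r(\tau)\le1+\varepsilon_0$ once $\theta$ is small, uniformly in
$M$.

\emph{Step 3.} Stationarity also gives
$\p_\pi\{\tau=n\}=\p_\pi\{V_0\in C,\ V_1,\dots,V_n\notin C\}$. With
$F(y)=\E_y\hat r(\tau)$ we deduce
\[
\int_C\E F(ay+b)\,\pi(\d y)\le\E_\pi r(\tau)-\pi(C)\le2\varepsilon_0 .
\]
Given $(a,b)$ with $\chi>0$, the points $y\in C$ with $\log|ay+b|\ge\chi+1-k$ have
$\pi$-measure at least $1/2$. For these points Proposition \ref{prop:hit} gives
$F(ay+b)\ge\frac23\Gamma(\chi-k-R)$. Hence $\E\Gamma(\chi-k-R)\le6\varepsilon_0$.

\emph{Step 4.} By (\ref{eq:record}),
\[
\E e^{-(R+k-\chi)^+/2}=\int_0^\infty\tfrac12e^{-s/2}\,\p\{\chi>R'-s-1\}\,\d s
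\le6\,\p\{\chi>R'\}.
\]
Also $\Gamma(1)\p\{\chi>R'\}\le\E\Gamma(\chi-k-R)$. Since
$\theta\Gamma(1)\le\theta e^{R+1}Q_R(r)\le1/4$, Lemma \ref{lem:Gamma}(b) applies. Using
$\Gamma^*(u)\le e^k\Gamma^*(u-k)$, we get
\[
Q_R(r)\le e^k\,\E\Gamma^*(\chi-k-R)\le35e^k\,\E\Gamma(\chi-k-R)\le210e^k\varepsilon_0<1/32 .
\]
This proves (\ref{eq:boot}).
\end{proof}

\subsection{Petite sets}\label{subsect:petite}

Since $A_t\ne0$, the kernel $P_t$ maps absolutely continuous measures to absolutely
continuous measures. So nonsingularity of $P_t(x,\cdot)$ persists as $t$ grows, and in (S)
we may take $t$ to be an integer.

\begin{proof}[Proof of Proposition \ref{prop:petite}]
\emph{Step 1: $\pi$ is absolutely continuous.} Write $\pi=\pi_{ac}+\pi_s$. The measure
$\pi_{ac}P_1$ is absolutely continuous and at most $\pi$, so it is at most $\pi_{ac}$. The
two have equal mass, so they coincide, and $\pi_s$ is invariant. Thus for $\pi_s$-a.e.\ $x$
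all $P_n(x,\cdot)$ are singular. By (S), $\pi_s=0$.

\emph{Step 2: a countable cover.} Let $(f_j)$ be dense among the nonzero nonnegative
elements of $L^1(\R)$, regarded as measures, and put
\[
F_{n,j}=\{x:\|P_n(x,\cdot)\wedge f_j\|\ge\tfrac23\|f_j\|\}.
\]
These sets are closed, because $x\mapsto P_n(x,\cdot)$ is weakly continuous and the
variation norm is weakly lower semicontinuous. By (S) they cover $\R$. On
$F_{n,j}\times F_{n,j}$ we have $\delta_n\le1-\|f_j\|/3$.

\emph{Step 3: convergence almost everywhere.} This is a Doob-type argument; compare
\cite{KS}. Let $h=\lim_n\delta_n$, and let $(V_n),(V_n')$ be independent stationary copies
of the chain. The pair is a factor of an i.i.d.\ sequence, hence ergodic. The sequence
$h(V_n,V_n')$ is a bounded stationary submartingale. So it is a.s.\ constant in $n$, and $h$
equals a constant $h_0$, $\pi\otimes\pi$-a.e.

Choose $F=F_{n,j}$ with $\pi(F)>0$. For $\pi\otimes\pi$-a.e.\ $(x,y)\in F\times F$ we have
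$h(x,y)=h_0$, and $h=h_0$ a.e.\ with respect to $P_n(x,\cdot)\otimes P_n(y,\cdot)$. Then
(\ref{eq:split}) gives $h_0\le p'h_0$ with some $p'<1$. Thus $h_0=0$ and
$\int d_x(n)\pi(\d x)\to0$.

\emph{Step 4: the support contains an interval.} Take $n$ with
$\int d_x(n)\pi(\d x)<1/4$ and $\p\{|A_n|<1/2\}>7/8$. Choose a compact subset
$\mathcal G$ of the support of the law of $\Psi_{0,n}$ such that
$\p\{\Psi_{0,n}\in\mathcal G\}>7/8$ and the slopes of all maps in $\mathcal G$ have modulus
in $[1/M,1/2]$, for some $M$. By invariance and continuity, every map in $\mathcal G$ sends
$\supp\pi$ into itself.

The compact set $\mathcal Gx=\{\Psi(x):\Psi\in\mathcal G\}$ satisfies
$\pi(\mathcal Gx)\ge7/8-d_x(n)/2$. By Step 1 and the Lebesgue density theorem, the Borel set
\[
\{(x,y):y\text{ is a density point of }\mathcal Gx\}
\]
has $\pi\otimes\pi$-measure greater than $3/4$. It therefore meets its transpose. So there
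are $x_1,x_2$ such that $x_2$ is a density point of $\mathcal Gx_1$ and $x_1$ is a density
point of $\mathcal Gx_2$.

Put $I_i=[x_i-r,x_i+r]$. For small $r>0$, each point of $I_2$ is within $r/M$ of
$\mathcal Gx_1$, and so lies in $\Psi(I_1)$ for some $\Psi\in\mathcal G$. The same holds
with the indices exchanged. Let $D$ be the largest distance from a point of $I_1\cup I_2$
to $\supp\pi$. Each $\Psi\in\mathcal G$ at least halves the distance to $\supp\pi$, so
$D\le D/2$. Hence $I_1\subset\supp\pi$.

\emph{Step 5: conclusion.} By Baire's theorem some $F_{n,j}$ contains an open interval
$O\subset I_1$. Let $O'$ be an open interval with closure in $O$, so that $\pi(O')>0$. We
know that $A_k\to0$ a.s.\ and that $B_k$ converges in law to $\pi$. So for each compact $C$
and all large $k$, $\p\{\Psi_{0,k}(C)\subset O\}\ge\pi(O')/2$. On $C\times C$ this gives
\[
\delta_{k+n}(x,y)\le\E\delta_n(\Psi_{0,k}(x),\Psi_{0,k}(y))
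\le1-\pi(O')\|f_j\|/6=:p .
\]
As $p$ does not depend on $C$, (\ref{eq:split}) yields $\sup h\le p\sup h$. So $h\equiv0$,
and $d_x(n)\le2\int\delta_n(x,y)\pi(\d y)\to0$ for every $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Suppose that, for some $x=V_0$, each $P_t(x,\cdot)$ is carried by a Lebesgue null set
$N_t$. Note that $V$ cannot be a.s.\ constant in time, because $V\equiv y$ means
$L=-yU$.

(a) Write $(U,L)$ as $(u,v)W$ plus an independent L\'evy process, where $W$ is a Brownian
motion and $(u,v)\ne0$. Let $V^\lambda$ be the solution obtained by replacing $W_s$ with
$W_s+\lambda s$. Variation of constants gives
\[
V_t^\lambda=V_t+\lambda A_t\int_0^te^{\lambda u(t-s)}A_s^{-1}(uV_s+v)\,\d s .
\]
By the Cameron--Martin and Fubini theorems, a.s.\ $V_t^\lambda\in N_t$ for a.e.\ $\lambda$.
An analytic function of $\lambda$ with this property is constant. Hence
$\int_0^tA_s^{-1}(uV_s+v)\d s=0$ a.s., for every $t$. So $uV+v\equiv0$, which is impossible.

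In the other cases we add a jump $z$ at time $s<t$. This changes $V_t$ to $V_t+A_th_z(s)$,
where $h_z(s)=A_s^{-1}(z_1V_s+z_2)$. By the Mecke formula, a.s.\ $h_z(s)$ lies in the null
set $(N_t-V_t)/A_t$ for $\d s\otimes\nu$-a.e.\ $(s,z)$.

In case (d) this forces $V_s$ to equal the exceptional value for a.e.\ $s$, so $V$ is
constant, a contradiction.

For (b) and (c), recall that a function which maps a set into a null set has derivative
zero at almost every point of that set where it is differentiable. Let
$\gamma_U',\gamma_L'$ denote the drifts. In case (b), $A'=\gamma_U'A$ and
$V'=\gamma_U'V+\gamma_L'$ a.e., so
\[
h_z'(s)=A_s^{-1}(z_1\gamma_L'-z_2\gamma_U')\quad\text{a.e.}
\]
Thus $z_1\gamma_L'=z_2\gamma_U'$ for $\nu$-a.e.\ $z$, and $\gamma_L'U=\gamma_U'L$. This is
excluded by assumption. In case (c), for $z=(0,z_2)$ we have
$h_z'=-z_2\gamma_U'/A\ne0$ a.e., again a contradiction.
\end{proof}

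\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Proposition \ref{prop:petite} gives (ii)$\Rightarrow$(i) and the last assertion.

Assume (i). Starting from an absolutely continuous law shows that $\pi$ is absolutely
continuous, and (S) follows. In particular $\p\{ax+b=x\}<1$ for all $x$. Since $B_n$
converges in law, (\ref{eq:GM}) holds, and so does (C). Thus (ii) holds. The chain $(V_n)$
is weak Feller and $\pi$-irreducible, and $\supp\pi$ has nonempty interior. Hence all
compact sets are petite for it \cite[Proposition 6.2.8]{MT}, and (iii) holds.

Assume (iii) and fix $x$. Then $\sum_nc_nP_{nh}(y,\cdot)\ge\lambda\ne0$ for
$y\in[x,x+1]$. Integration in $y$ shows that $\lambda$ is absolutely continuous. Taking
$y=x$ gives (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Each of (ii) and (iii) implies (i). Since $\rho\le K\rho_\theta$, Proposition
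\ref{prop:conv} shows that (i) implies $\E\Gamma_\rho(\chi+1)<\infty$. By Lemma
\ref{lem:Gamma}(a), we may apply Lemma \ref{lem:transfer}(a) to $1+\Gamma_\rho$, and (iv)
follows.

Assume (iv). Then $\Gamma_\rho$ is finite, by Lemma \ref{lem:Gamma}(a) if
$\nu(\{|z|>1\})>0$, and by Lemma \ref{lem:Gamma}(c) otherwise. Lemma
\ref{lem:transfer}(a) gives $\E\Gamma_\rho(\chi)<\infty$. Choose $\theta_1\le1$ with
$\theta_1\Gamma_\rho(1)\le1/4$. By Lemma \ref{lem:Gamma}(b) there is an $R$ with
$Q_R(\rho_{\theta_1})\le1/16$. Then Propositions \ref{prop:hit} and \ref{prop:couple} apply
to $r=\rho_\theta$ with $\theta=\theta_1\wedge\theta_R$. By (\ref{eq:couple}),
\[
\sum_n\Delta r(n)\delta_n(y,0)\le\E r(\bar\tau(|y|))\,\E r(\Theta).
\]
The right side is at most $K(1+\Gamma_\rho(\log|y|))$, and it is $\pi$-integrable in $y$.
Moreover, $\frac12d_x(n)\le\delta_n(x,0)+\int\delta_n(y,0)\pi(\d y)$, and $r=\rho$ for
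large arguments. This proves (ii), (iii), and the bound
$\int_0^\infty d_x\,\d\rho\le K(1+\Gamma_\rho(\log|x|))$.

The last assertions follow from $(\rho(t)-\rho(s))d_x(t)\le\int_s^\infty d_x\,\d\rho$ for
$s\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expl}]
Apply Theorem \ref{thm:rate} to $\rho$, $\rho(\mu\,\cdot)$ and $\rho(c\,\cdot)$, and use
Lemmas \ref{lem:expl} and \ref{lem:transfer}(a). The polynomial case is
$\rho(t)=(1+t)^{\alpha-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
By (C), $H(y)=\int_y^\infty\bar\nu(s)\d s$ is finite. It is regularly varying with index
$1-\alpha$. Write $\ell(y)=\log^+|y|$.

Let $c>\mu$. Since $\xi_j/j\to\mu$ and $\chi_j/j\to0$ a.s., the random variables
\[
\sup_j(\xi_j-cj)\quad\text{and}\quad\sup_je^{-cj}\sum_{i\le j}|b_i/A_i|
\]
are finite. Also $|V_j|\ge|A_j|(|V_0|-\sum_{i\le j}|b_i/A_i|)$. So there is a finite random
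variable $\Lambda$, independent of $V_0$, such that for all $n$ and $v$
\begin{equation}\label{eq:descent}
\log|V_0|\ge cn+v,\ v\ge\Lambda\quad\Longrightarrow\quad
\min_{j\le n}\log|V_j|\ge v-\Lambda .
\end{equation}

\emph{Step 1: $\pi\{\ell>y\}\sim H(y)/\mu$.} For positive coefficients, results of this
type are due to Dyszewski \cite{D}. We include a proof that allows arbitrary signs.

Put $\zeta_n=\log(|a_n|+e^{-r}|b_n|)$. Then $\E\zeta_1\downarrow-\mu$ as $r\to\infty$, and
$\p\{\zeta_1>y\}\sim\bar\nu(y)$ by Lemma \ref{lem:transfer}(b). The sequence
$X_n=(\log|V_n|-r)^+$ satisfies $X_n\le(X_{n-1}+\zeta_n)^+$. Therefore, for large $r$,
\[
\pi\{\ell>y+r\}\le\p\Big\{\sup_n(\zeta_1+\dots+\zeta_n)>y\Big\}
\sim\frac{H(y)}{|\E\zeta_1|} .
\]
The equivalence is the Pakes--Veraverbeke theorem \cite[Chapter 5]{FKZ}, which applies
because the integrated tail is regularly varying. This gives the upper bound.

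For the lower bound, fix $\varepsilon>0$, a compact set $C$ with $\pi(C)>1-\varepsilon$,
and $k$ as in (\ref{eq:anti}). Decompose the stationary chain according to its last visit
to $C$, and apply (\ref{eq:descent}) after the next step, with $v=(1+\varepsilon)y$. For
large $y$ this gives
\begin{align*}
\pi\{\ell>y\}&\ge\sum_{n\ge0}\p_\pi\{V_0\in C,\ V_1,\dots,V_{n+1}\notin C,\
\ell(V_{n+1})>y\}\\
&\ge(1-2\varepsilon)\,\p\{\Lambda<\varepsilon y\}
\sum_{n\ge0}\p\{\chi>(1+\varepsilon)y+cn+k\}.
\end{align*}
The last sum is at least $(1-o(1))H((1+\varepsilon)y)/c$. Let $\varepsilon\to0$ and
$c\to\mu$.

\emph{Step 2: for $0<\mu_-<\mu$,}
\begin{equation}\label{eq:small}
\int_{\ell(y)\le\mu_-n}\delta_n(x,y)\,\pi(\d y)=o(H(n)).
\end{equation}
Choose $\kappa\ge1$ with $\kappa>\alpha-1$ and $\E\chi^\kappa<\infty$. Apply Lemma
\ref{lem:expl} to $\rho(t)=(1+t)^{\kappa-1}$, and choose $R$ and $\theta$ as in the proof
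of Theorem \ref{thm:rate}. Then $\E\Theta^\kappa<\infty$ and
$\E\bar\tau(w)^\kappa\le K(1+\ell(w))^\kappa$. Fix $\eta>0$ with $(1-2\eta)\mu>\mu_-$. By
(\ref{eq:couple}),
\[
\delta_n(x,y)\le\p\{\bar\tau(|x|\vee|y|)>(1-\eta)n\}+O(n^{-\kappa}),
\]
and $n^{-\kappa}=o(H(n))$.

On $\{\ell(y)\le\varepsilon n\}$ we use Markov's inequality and Karamata's theorem. For
large $n$ they bound the integral of the probability by
$K\varepsilon^{\kappa+1-\alpha}H(n)$, with $K$ independent of $\varepsilon$.

The set $\{\varepsilon n<\ell(y)\le\mu_-n\}$ has measure $O(H(n))$, and on it the
probability tends to $0$ uniformly. Indeed, let $j=\lfloor(1-2\eta)n\rfloor$. Then
$\overline V_j$ is the sum of $|A_j|\overline V_0\le|A_j|e^{\mu_-n}\to0$ and a tight
variable. So the time still needed after $j$ to reach $[0,e^R]$ is tight. Letting
$\varepsilon\to0$ proves (\ref{eq:small}).

\emph{Step 3.} From (\ref{eq:small}) we get
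\[
\tfrac12d_x(n)\le\pi\{\ell>\mu_-n\}+o(H(n)).
\]
Let $\mu_+>\mu$, and let $C$ be compact. By (\ref{eq:descent}) with $c\in(\mu,\mu_+)$,
$P_n(y,C)\to0$ uniformly on $\{\ell(y)>\mu_+n\}$. Hence, using (\ref{eq:small}) again,
\begin{align*}
\tfrac12d_x(n)&\ge\int\big[P_n(x,C)-P_n(y,C)\big]\pi(\d y)\\
&\ge\pi(C)\,\pi\{\ell>\mu_+n\}-\pi\{\mu_-n<\ell\le\mu_+n\}-o(H(n)).
\end{align*}
Let $C\uparrow\R$ and $\mu_\pm\to\mu$. By Step 1 and regular variation,
$d_x(n)\sim2H(\mu n)/\mu$. Monotonicity extends this to real $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
(b) Under the stated conditions, Lemma \ref{lem:transfer}(a) gives $\E|b|^\beta<\infty$.
So $\E_xg(V_1)\le\lambda g(x)+K$ with some $\lambda<1$. The chain $(V_n)$ is irreducible
and aperiodic, and its compact sets are petite by the proof of Theorem \ref{thm:erg}. Thus
\cite[Theorem 16.0.1]{MT} gives the bound at integer times. By Lemma
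\ref{lem:transfer}(a), $\E_xg(V_s)\le Kg(x)$ for $s\le1$, which extends the bound to all
$t$.

Conversely, the bound implies $\int g\,\d\pi<\infty$ and
$\E|A_tx+B_t|^\beta\le K+K|x|^\beta e^{-ct}$. Hence $\E e^{\beta\chi}<\infty$, and Lemma
\ref{lem:transfer}(a) gives the condition on $\nu$. Dividing by $|x|^\beta$ and letting
$x\to\infty$, we obtain $(\E|A_1|^\beta)^t=\E|A_t|^\beta\le Ke^{-ct}$. So
$\E|A_1|^\beta<1$.

(a) Sufficiency and the last assertion follow from Lemma \ref{lem:Gamma}(c) and part (b).
For necessity, apply Proposition \ref{prop:conv} to $\rho(t)=e^{ct/2}$. It gives
$\E\Gamma_r(\chi+1)<\infty$ for $r(t)=(1+\theta)^t$ with some $\theta>0$. Choose $h>0$ such
that $\lambda=(1+\theta)\p\{\xi_1\le h\}>1$. If the first $\lfloor y/h\rfloor$ steps of
$(\xi_n)$ are at most $h$, then $T(y+1)>\lfloor y/h\rfloor$. Hence
$\Gamma_r(y+1)\ge\lambda^{\lfloor y/h\rfloor}$. So $\chi$ has an exponential moment, and
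Lemma \ref{lem:transfer}(a) finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G.~Alsmeyer. On the Harris recurrence of iterated random Lipschitz functions
and related convergence rate results. \emph{J. Theoret. Probab.}, 16:217--247, 2003.

\bibitem{BLM} A.~Behme, A.~Lindner, and R.~Maller. Stationary solutions of the stochastic
differential equation $dV_t=V_{t-}dU_t+dL_t$ with L\'evy noise. \emph{Stochastic Process.
Appl.}, 121:91--108, 2011.

\bibitem{BM} M.~Bre\v sar and A.~Mijatovi\'c. Subexponential lower bounds for $f$-ergodic
Markov processes. arXiv:2403.14826.

\bibitem{DFG} R.~Douc, G.~Fort, and A.~Guillin. Subgeometric rates of convergence of
$f$-ergodic strong Markov processes. \emph{Stochastic Process. Appl.}, 119:897--923, 2009.

\bibitem{D} P.~Dyszewski. Iterated random functions and slowly varying tails.
\emph{Stochastic Process. Appl.}, 126:392--413, 2016.

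\bibitem{E} K.~B. Erickson. The strong law of large numbers when the mean is undefined.
\emph{Trans. Amer. Math. Soc.}, 185:371--381, 1973.

\bibitem{EM} K.~B. Erickson and R.~A. Maller. Generalised Ornstein--Uhlenbeck processes and
the convergence of L\'evy integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}, pages
70--94. Springer, 2005.

\bibitem{F} V.~Fasen. Asymptotic results for sample autocovariance functions and extremes
of integrated generalized Ornstein--Uhlenbeck processes. \emph{Bernoulli}, 16:51--79, 2010.

\bibitem{FR} G.~Fort and G.~O. Roberts. Subgeometric ergodicity of strong Markov processes.
\emph{Ann. Appl. Probab.}, 15:1565--1589, 2005.

\bibitem{FKZ} S.~Foss, D.~Korshunov, and S.~Zachary. \emph{An Introduction to Heavy-Tailed
and Subexponential Distributions}. Springer, second edition, 2013.

\bibitem{GM} C.~M. Goldie and R.~A. Maller. Stability of perpetuities. \emph{Ann. Probab.},
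28:1195--1218, 2000.

\bibitem{KM} H.~Kesten and R.~A. Maller. Two renewal theorems for general random walks
tending to infinity. \emph{Probab. Theory Related Fields}, 106:1--38, 1996.

\bibitem{K} P.~Kevei. Ergodic properties of generalized Ornstein--Uhlenbeck processes.
\emph{Stochastic Process. Appl.}, 128:156--181, 2018. Statements and numbering are quoted
from the June 2016 preprint, arXiv:1606.01232.

\bibitem{Ku} A.~M. Kulik. Exponential ergodicity of the solutions to SDE's with a jump
noise. \emph{Stochastic Process. Appl.}, 119:602--632, 2009.

\bibitem{KS} A.~Kulik and M.~Scheutzow. A coupling approach to Doob's theorem. \emph{Rend.
Lincei Mat. Appl.}, 26:83--92, 2015.

\bibitem{L} O.~Lee. Exponential ergodicity and $\beta$-mixing property for generalized
Ornstein--Uhlenbeck processes. \emph{Theoretical Economics Letters}, 2:21--25, 2012.

\bibitem{LM} A.~Lindner and R.~Maller. L\'evy integrals and the stationarity of generalised
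Ornstein--Uhlenbeck processes. \emph{Stochastic Process. Appl.}, 115:1701--1722, 2005.

\bibitem{M} H.~Masuda. On multidimensional Ornstein--Uhlenbeck processes driven by a
general L\'evy process. \emph{Bernoulli}, 10:97--120, 2004.

\bibitem{MT} S.~Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}.
Cambridge University Press, second edition, 2009.

\bibitem{NS} I.~Nourdin and T.~Simon. On the absolute continuity of L\'evy processes with
drift. \emph{Ann. Probab.}, 34:1035--1051, 2006.

\bibitem{NT} E.~Nummelin and P.~Tuominen. The rate of convergence in Orey's theorem for
Harris recurrent Markov chains with applications to renewal theory. \emph{Stochastic
Process. Appl.}, 15:295--311, 1983.

\bibitem{W} J.~Wang. On the exponential ergodicity of L\'evy-driven Ornstein--Uhlenbeck
processes. \emph{J. Appl. Probab.}, 49:990--1004, 2012.

\end{thebibliography}

\end{document}
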